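\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\St}{\mathcal{S}}

\title{Poincar\'e duality in Smith theory in the presence of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\Z/p$, $p$ an odd prime, act on an $\Fp$-Poincar\'e duality space $X$. Allday, Hanke and Puppe proved a mod $4$ congruence for the total Betti number of $X^G$ when $H^*(X;\Z_{(p)})$ has no summand $\Z/p$. We show that their congruence holds without any assumption on torsion if $p\geq5$, and that this is false if $p=3$. We also extend it to all actions for which some nonfree indecomposable $\Fp[G]$-module is missing from $H^*(X;\Fp)$. If none is missing, the graded module $H^*(X;\Fp)$ need not determine the total Betti number of $X^G$ mod $4$.
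\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be an odd prime, let $k=\Fp$, and let $G=\Z/p$ with generator $g$. Cohomology and dimensions are taken over $k$ unless other coefficients are shown. A finite dimensional connected CW complex $X$ is a {\em $k$-PD space of formal dimension $n$} if $H^*(X)$ is finite dimensional, $H^n(X)\cong k$, and all cup product pairings $H^i(X)\times H^{n-i}(X)\to H^n(X)$ are nonsingular. Put $x=g-1$, so that $k[G]=k[x]/(x^p)$. Every finite $k[G]$-module is a direct sum of {\em blocks} $V_l=k[x]/(x^l)$, where $1\leq l\leq p$ is the {\em size} of the block. Thus $V_1$ is trivial, $V_p$ is free, and $V_{p-1}$ is the augmentation ideal.

Sikora \cite[Theorem 1.3]{Si} found a mod $4$ congruence for $\dim H^*(X^G)$ when $H^*(X;\Z)$ has no $p$-torsion and the action is {\em nice}, meaning that only $V_1$ and $V_p$ occur in $H^*(X)$. Allday, Hanke and Puppe \cite[Theorem 2]{AHP}, building on \cite{Ha}, extended it to all actions on $k$-PD spaces for which $H^*(X;\Z_{(p)})$ has no summand $\Z/p$. This hypothesis says that the Bockstein operator $\beta$ vanishes on $H^*(X)$. It is used twice in their proof: it forces all blocks to have size $1$, $p-1$ or $p$, and it controls the differentials in the spectral sequence of the Borel fibration. For nice actions with fixed points, Sikora could replace the torsion hypothesis by the vanishing of the odd differentials in high degrees \cite[Theorem 1.4]{Si}. He had conjectured that this vanishing always holds, but Hanke showed that it does not (see the introduction of \cite{Si}).

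Our first result is that the congruence nevertheless holds in the presence of arbitrary torsion.

\begin{thm}\label{th1}
Let $X$ be a finite dimensional $G$-CW complex which is a $k$-PD space of formal dimension $n$. Suppose that $H^*(X)=F^*\oplus T^*\oplus R^*$ as a graded $k[G]$-module, with $F^*$ free, $T^*$ trivial and $R^*$ a sum of copies of $V_{p-1}$. Assume that $p\geq5$ or that $R^*=0$. If
\begin{itemize}
\item $n$ is even, or
\item $n=2m+1$, $X^G\neq\emptyset$, and in the range $0<i\leq m$ we have $T^i=0$ for even $i$ and $R^i=0$ for odd $i$,
\end{itemize}
then
\[
\dim H^*(X^G)\equiv\dim T^*+\frac1{p-1}\dim R^*\pmod 4 .
\]
\end{thm}

When $\beta\neq0$, blocks of every size can occur, and one would like to allow them as well. It turns out that only a small part of $\beta$ is an obstruction.

\begin{defn}\label{sep}
Let $1\leq j\leq p-2$. We call $H^*(X)$ {\em separated at $j$} if the modules $H^i(X)$ can be decomposed into blocks in such a way that no component of $\beta$ is an injection $V_j\to V_{j+1}$ or a surjection $V_{j+1}\to V_j$. The {\em weight} $w_j$ is the function on finite $k[G]$-modules which is additive on direct sums and satisfies
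\[
w_j(V_l)=l\quad\text{for }l\leq j,\qquad w_j(V_l)=p-l\quad\text{for }l>j .
\]
\end{defn}

If $V_j$ or $V_{j+1}$ does not occur in $H^*(X)$, then $H^*(X)$ is separated at $j$, whatever $\beta$ may be. The following is our main result.

\begin{thm}\label{th2}
Let $X$ be a finite dimensional $G$-CW complex which is a $k$-PD space of formal dimension $n$, and let $H^*(X)$ be separated at $j$. Write $H^*(X)=A^*\oplus B^*$, where the blocks of $A^*$ have size at most $j$ and those of $B^*$ have size greater than $j$. If
\begin{itemize}
\item $n$ is even, or
\item $n=2m+1$, $X^G\neq\emptyset$, and in the range $0<i\leq m$ the module $A^i$ is zero for even $i$ and $B^i$ is free for odd $i$,
\end{itemize}
then
\[
\dim H^*(X^G)\equiv w_j(H^*(X))\pmod 4 .
\]
\end{thm}

Theorem \ref{th1} follows by taking $j=1$, since its hypotheses exclude $V_2$. The case $j=1$, $\beta=0$ is the congruence of \cite[Theorem 2]{AHP}, for every odd $p$.

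As in \cite{Si} and \cite{AHP}, the even dimensional case rests on a formula for the Euler characteristic of $X^G$. This formula needs no duality. For nice actions on spaces without $p$-torsion it is \cite[Proposition 1.2]{Si}.

\begin{thm}\label{th3}
Let $X$ be a finite dimensional $G$-CW complex such that $H^*(X)$ is finite dimensional and separated at $j$. Let $c_i$ be the number of blocks of size greater than $j$ in $H^i(X)$. Then
\[
\chi(X^G)=\chi(X)-p\sum_i(-1)^ic_i .
\]
\end{thm}

The next theorem shows that the remaining hypothesis cannot be removed. It also identifies exactly the sets of block sizes for which a congruence of this kind exists.

\begin{thm}\label{th4}
\begin{itemize}
\item[i.] For each $1\leq j\leq p-2$ and each sufficiently large $n$, there is a closed $n$-manifold $X$ with a $G$-action which satisfies all hypotheses of Theorem \ref{th2} except separatedness, and for which $\dim H^*(X^G)=4$ and $w_j(H^*(X))=2p$. In particular, the congruence of Theorem \ref{th1} can fail for $p=3$ and $R^*\neq0$, for both parities of $n$.
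\item[ii.] Let $1\in\Sigma\subset\{1,\dots,p\}$. Consider all finite dimensional $G$-CW complexes $X$ which are $k$-PD spaces of even formal dimension and whose cohomology has only blocks with sizes in $\Sigma$. On this class, $\dim H^*(X^G)$ mod $4$ is a function of the graded $k[G]$-module $H^*(X)$ if and only if $\Sigma$ omits one of the numbers $2,\dots,p-1$.
\end{itemize}
\end{thm}

In place of the spectral sequence of the Borel fibration, we use a matrix factorization of $(1+x)^p-1$, in the sense of Eisenbud \cite{Ei}, attached to the $p$-adic cochains of $X$. Theorem \ref{th3} comes from computing its determinant. In odd dimensions the final step is that a skew form has even rank, as in \cite[Proposition 2]{AHP}; the work lies in showing that the kernel of this form computes $H^*(X^G)$. Theorem \ref{th4} is proved in Section 5, which also contains an application to $3$-manifolds.

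\section{Algebraic preliminaries}

We write $\Z_p$ for the $p$-adic integers, a bar for reduction mod $p$, and $M^\vee$ for the $k$-dual of $M$. Complexes are cochain complexes, with canonical truncations $\tau_{\leq i}$ and $\tau_{\geq i}$. For operators of odd degree, $[\phi,\psi]=\phi\psi+\psi\phi$. A {\em lattice} is a $\Z_p[G]$-module which is finitely generated and free over $\Z_p$. For a bounded complex of lattices $C$ we put
\[
\Lambda(C)=\sum_i(-1)^i\tr(g\,|\,C^i).
\]
Definition \ref{sep} applies to $H^*(\bar C)$ with its Bockstein operator.

Let $\St$ be the stable category of finite $k[G]$-modules, in which maps that factor through a free module are set to zero. It is equivalent to the bounded derived category of finite $k[G]$-modules modulo the bounded complexes of free modules \cite[Theorem 2.1]{Ri}. So every complex $E$ with finite dimensional total cohomology defines an object of $\St$. In $\St$ the shift $[2]$ is isomorphic to the identity, and $\Hom_\St(M^\vee,E[q])$ is the Tate hypercohomology group $\hat H^q(G;M\otimes E)$. For large $q$ this is ordinary hypercohomology.

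\begin{lem}\label{l1}
Let $X$ be a finite dimensional $G$-CW complex with $H^*(X)$ finite dimensional. The singular cochain complex $C^*(X;\Z_p)$ is equivariantly quasi-isomorphic to a bounded complex of lattices $C$, and
\[
\chi(X^G)=\Lambda(C),\qquad \dim H^*(X^G)=\dim\hat H^q(G;\bar C)\quad\text{for all }q .
\]
The complex $C^*(X,x_0;\Z_p)$, for $x_0\in X^G$, also has such a model.
\end{lem}

\begin{proof}
The group $H^i(X;\Z_p)$ is the inverse limit of the finite groups $H^i(X;\Z/p^r)$, and its reduction mod $p$ embeds in $H^i(X)$. It is finitely generated by Nakayama's lemma for compact modules. Hence $C^*(X;\Z_p)$ has a bounded above resolution by finitely generated free $\Z_p[G]$-modules, and truncation in a negative degree gives $C$. The relative case is the same. All these complexes are torsion free, so $\bar C$ computes $H^*(X)$ together with $\beta$.

By the localization theorem \cite[VII.10]{Bro}, restriction to $X^G$ is an isomorphism on the Tate hypercohomology of cochains. With coefficients in $k$ this gives the second formula. With coefficients in $\Z_p$ it gives the first. Indeed, $\dim\hat H^0-\dim\hat H^1$ is additive in exact triangles. It is $0$ on finite modules, $1$ on $\Z_p$ and $-1$ on $\Z_p[\zeta_p]$, so it agrees with the Lefschetz number of $g$.
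\end{proof}

We also need a standard fact on unipotent isometries.

\begin{lem}\label{l2}
Let $V$ be a finite $k[G]$-module with a nonsingular invariant bilinear form. If the form is symmetric, each block of even size has even multiplicity in $V$. If it is skew, each block of odd size has even multiplicity.
\end{lem}

\begin{proof}
The element $t=g-g^{-1}$ is a unit multiple of $x$ and is skew-adjoint. The form $\langle u,t^ru'\rangle$ is skew for odd $r$ in the first case and for even $r$ in the second, and then $\rk t^r$ is even. The multiplicity of $V_l$ is $\rk t^{l-1}-2\rk t^l+\rk t^{l+1}$.
\end{proof}

Now let $C$ be a bounded complex of lattices such that $H^*(\bar C)$ is separated at $j$. Put $S=\Z_p[[x]]$ and write
\[
(1+x)^p-1=xy,\qquad y=x^{p-1}+p\epsilon,\qquad \epsilon\in1+xS .
\]
Then $\Z_p[G]=S/(xy)$. Regard $S\otimes_{\Z_p}C$ as a complex of free $S$-modules through the first factor, and let $\gamma$ be the action of $g-1$ on the second. The operators
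\[
\xi=x-\gamma,\qquad \eta=\frac{(1+x)^p-(1+\gamma)^p}{x-\gamma}
\]
are polynomials in $x$ and $\gamma$, and $\xi\eta=xy$. Define
\begin{gather*}
P^i=(S\otimes C^i)\oplus(S\otimes C^{i+1}),\\
d(u,v)=(d_Cu+\xi v,\,-d_Cv),\qquad h(u,v)=(0,\eta u).
\end{gather*}
The maps $d$ and $h$ have degrees $1$ and $-1$, and
\[
d^2=h^2=0,\qquad [d,h]=xy .
\]
Thus $D=d+h$ satisfies $D^2=xy$. Substituting $\gamma$ for $x$ in the first summand gives a quasi-isomorphism $(P,d)\to C$, which remains one mod $p$.

Since $k[[x]]$ is a discrete valuation ring, $\bar P$ has a homogeneous basis consisting of pairs $a_\nu,b_\nu$ with
\[
\bar da_\nu=x^{l_\nu}b_\nu,\qquad \bar db_\nu=0,\qquad 0\leq l_\nu\leq p .
\]
Put $i_\nu=\deg b_\nu$. We choose the basis so that the $b_\nu$ with $l_\nu>0$ generate the blocks of a decomposition as in Definition \ref{sep}. This is possible because lifts of generators of these blocks extend to a basis of the cycles, and the added elements can be modified to be boundaries. Lift the basis to a homogeneous basis of $P$, with the same names. Define $S$-linear maps $d_0$, $h_0$ by
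\[
d_0a_\nu=x^{l_\nu}b_\nu,\qquad h_0b_\nu=x^{p-l_\nu}a_\nu,\qquad d_0b_\nu=h_0a_\nu=0,
\]
and define $\delta$ and $\kappa$ by
\[
d=d_0+p\delta,\qquad \bar h=\bar h_0+\kappa .
\]
For basis vectors $e,e'$ and a linear map $\phi$, let $\phi(e,e')$ be the coefficient of $e'$ in $\phi(e)$.

\begin{lem}\label{l3}
\begin{itemize}
\item[i.] Let $\phi$ be $\bar\delta$ or $\kappa$. Then
\[
\phi(b_\mu,a_\nu)=0,\qquad x^{l_\nu}\phi(a_\mu,a_\nu)=-x^{l_\mu}\phi(b_\mu,b_\nu).
\]
In particular, if $l_\mu<l_\nu$, then $\phi(b_\mu,b_\nu)$ and $\phi(a_\nu,a_\mu)$ are divisible by $x^{l_\nu-l_\mu}$.
\item[ii.] Let $l_\mu=j$ and $l_\nu=j+1$. Then $\bar\delta(b_\mu,b_\nu)$ and $\bar\delta(a_\nu,a_\mu)$ are divisible by $x^2$, while $\bar\delta(a_\mu,a_\nu)$ and $\bar\delta(b_\nu,b_\mu)$ are divisible by $x$.
\end{itemize}
\end{lem}

\begin{proof}
From $d^2=d_0^2=0$ we get
\begin{equation}\label{dd}
[d_0,\delta]+p\delta^2=0 .
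\end{equation}
Also $[\bar d,\bar h]=x^p=[\bar d,\bar h_0]$. So $\bar\delta$ and $\kappa$ anticommute with $\bar d$, which gives i. Since $db_\mu=p\delta b_\mu$, the map $\bar\delta$ induces $\beta$. A map $V_j\to V_{j+1}$, $1\mapsto c$, is not injective exactly when $x^2\mid c$. A map $V_{j+1}\to V_j$, $1\mapsto c$, is not surjective exactly when $x\mid c$. This proves ii for the $b$'s, and the assertions for the $a$'s follow from i.
\end{proof}

Let $P_i\subset P$ be spanned by the $a_\nu,b_\nu$ with $i_\nu\leq i$. Then $\bar P_i=\tau_{\leq i}\bar P$. By degrees and Lemma \ref{l3}, we have $hP_i\subset P_i$, $\kappa\bar P_i\subset\bar P_{i-1}$ and $\bar\delta\bar P_i\subset\bar P_{i+1}$. In particular, $\bar D$ is triangular for this filtration, with diagonal part $\bar d_0+\bar h_0$.

\section{Proof of Theorem \ref{th3} and of the first part of Theorem \ref{th2}}

Call an index $\nu$, and the vectors $a_\nu,b_\nu$, {\em small} if $l_\nu\leq j$ and {\em large} otherwise. By Lemma \ref{l1}, Theorem \ref{th3} is a consequence of the following statement.

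\begin{prop}\label{p1}
If $H^*(\bar C)$ is separated at $j$, then
\[
\Lambda(C)=\sum_{\nu\ \mathrm{small}}(-1)^{i_\nu}l_\nu+\sum_{\nu\ \mathrm{large}}(-1)^{i_\nu}(l_\nu-p).
\]
\end{prop}

\begin{proof}
By the determinant of an odd operator we mean that of its component $P^\odd\to P^\ev$. With respect to the degree in $C$, this component of $D$ is triangular. Its diagonal blocks are $\xi$ on $S\otimes C^i$ for even $i$ and $\eta$ on $S\otimes C^i$ for odd $i$. The determinant of $\xi$ on $S\otimes C^i$ is the characteristic polynomial of $g-1$, so it has the form $x^sy^t$ with $s-t=\tr(g\,|\,C^i)$. As $\xi\eta=xy$, we get, up to a unit of $S$,
\[
\det D=x^\alpha y^{\alpha'},\qquad \alpha-\alpha'=\Lambda(C).
\]
Reducing mod $p$ and using the filtration $\bar P_i$ gives
\[
\alpha+(p-1)\alpha'=\sum_{i_\nu\ \mathrm{even}}l_\nu+\sum_{i_\nu\ \mathrm{odd}}(p-l_\nu).
\]
It therefore suffices to prove
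\begin{equation}\label{goal}
\alpha'=\#\{\nu\text{ large},\ i_\nu\text{ even}\}+\#\{\nu\text{ small},\ i_\nu\text{ odd}\}.
\end{equation}

{\em Step 1: rescaling.} Choose an irrational number $\lambda$ with $j<\lambda<j+1$. The formula
\[
\val\Big(\sum_r c_rx^r\Big)=\min_r\,(r+\lambda\operatorname{ord}_pc_r)
\]
defines a valuation on the fraction field of $S$. Let $\mathcal O$ be its valuation ring; the residue field is $k$. We have $\val(y)=\lambda$, because $\lambda<p-1$. Put
\[
\Delta=p^{-1}d+h=p^{-1}d_0+\delta+h .
\]
Then $\Delta^2=xy/p$ has valuation $1$. Change the basis by replacing each small $a_\nu$ with $a'_\nu=px^{-l_\nu}a_\nu$.

In the new basis $\Delta$ has entries in $\mathcal O$. Indeed, $p^{-1}d_0$ sends $a_\nu'$ to $b_\nu$ for small $\nu$, and its entry for large $\nu$ has valuation $l_\nu-\lambda>0$. For $\delta+h$, only the coefficients of the $a'_\nu$ need to be checked. By Lemma \ref{l3}, the coefficient of $a'_\nu$ in the image of a basis vector $e$ lies in
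\[
\begin{array}{ll}
p^{-1}x^pS+x^{l_\nu}S&\text{if }e=b_\mu,\\[2pt]
p^{-1}x^{l_\mu}S+x^{l_\nu}S&\text{if }e=a_\mu,\ \mu\text{ large},\\[2pt]
S+px^{l_\nu-l_\mu}S&\text{if }e=a'_\mu,\ \mu\text{ small}.
\end{array}
\]
All three sets are contained in $\mathcal O$.

Let $\Delta_0$ be the reduction of this matrix to $k$, so that $\Delta_0^2=0$. The entries of $\delta+h$ from an $a'_\mu$ to any vector which was not rescaled have positive valuation. By Lemma \ref{l3}, so do those from a small $b_\mu$ to a large vector. Hence the small vectors span a subcomplex for $\Delta_0$, in which the block from the $a'_\mu$ to the $b_\mu$ is the identity. On this subcomplex the rank of $\Delta_0$ is thus at least half the dimension, so the subcomplex is acyclic.

{\em Step 2: the quotient complex is acyclic.} Return to the original basis. Use subscripts $A$ and $B$ for the small and large parts of a matrix; for instance, $\delta_{AB}$ maps large vectors to small ones. In this step, congruences are mod $(p,x^2)$. Write
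\[
\delta_{BB}\equiv\delta'+x\delta'',\qquad h_{BB}\equiv h'+xh''
\]
with matrices over $k$. The differential of the quotient complex is $\delta'+h'$, and by degrees $\delta'^2=h'^2=[\delta',h']=0$. The matrix $d_0$ is block diagonal and its large block is divisible by $x^2$. So \eqref{dd} and the equation $[d_0,h]+p[\delta,h]=xy$, first reduced mod $x^2$ and then divided by $p$, give
\begin{equation}\label{BB}
\delta_{BB}^2\equiv-\delta_{BA}\delta_{AB},\qquad
[\delta_{BB},h_{BB}]\equiv x-\delta_{BA}h_{AB}-h_{BA}\delta_{AB}.
\end{equation}
An entry of one of the three products on the right is a sum of terms $\phi(e,e'')\psi(e'',e')$. Here $e,e'$ are large, $e''$ is small, $\phi,\psi\in\{\bar\delta,\kappa\}$, and at least one of $\phi,\psi$ is $\bar\delta$. Give level $0$ to the $a_\nu$ with $l_\nu=j+1$, level $2$ to the $b_\nu$ with $l_\nu=j+1$, and level $1$ to the other large vectors. Lemma \ref{l3} shows the following.
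\begin{itemize}
\item Let $e''=a_\mu$. The first factor is divisible by $x$. It is divisible by $x^2$ unless $\phi=\kappa$, $l_\mu=j$ and $e$ has level $0$. In that case the second factor is divisible by $x$ if $e'$ has level $0$.
\item Let $e''=b_\mu$. The second factor is divisible by $x$. It is divisible by $x^2$ unless $\psi=\kappa$, $l_\mu=j$ and $e'$ has level $2$. In that case the first factor is divisible by $x$ if $e$ has level $2$.
\end{itemize}
Thus $\delta_{BA}\delta_{AB}\equiv0$ and $\delta_{BA}h_{AB}+h_{BA}\delta_{AB}\equiv xN$, where the matrix $N$ over $k$ strictly raises the level and hence is nilpotent. The coefficients of $x$ in \eqref{BB} now give
\[
[\delta',\delta'']=0,\qquad [\delta',h'']+[\delta'',h']=1-N .
\]
So $\delta''$ and $h'$ act on the cohomology of $\delta'$, and $1-N$ is an automorphism commuting with $\delta'$. On that cohomology, $[\delta'',h']$ is induced by $1-N$. It is therefore an automorphism which is null-homotopic for the differential $h'$. Hence $h'$ is exact on the cohomology of $\delta'$. The spectral sequence of the periodic double complex with differentials $\delta'$ and $h'$ converges, as $P$ is bounded, and shows that $\delta'+h'$ is exact.

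{\em Step 3: the determinant.} By Steps 1 and 2, $\Delta_0$ is exact. Put the component of $\Delta$ from odd to even degrees into diagonal form over $\mathcal O$, with entries $z_1,z_2,\dots$. The other component then has entries $xy/(pz_r)$. Exactness of $\Delta_0$ means that for each $r$ one of $z_r$ and $xy/(pz_r)$ is a unit. Hence $\val(\det\Delta)$, computed in the new basis, is an integer.

Over the fraction field, $P=\im d\oplus\im h$. The operator $\Delta$ equals $D$ on the first summand and $p^{-1}D$ on the second. So in the old basis $\det\Delta=p^{-\rho}\det D$, where $\rho$ is the rank of $d$ on $P^\odd$. Both $d$ and $d_0$ are exact over the fraction field, so they have the same ranks, and $\rho=\#\{\nu: i_\nu\text{ even}\}$. In the new basis we obtain
\[
\val(\det\Delta)=\alpha+(\alpha'-\rho)\lambda+\sum_{\nu\ \mathrm{small}}(-1)^{i_\nu}(\lambda-l_\nu).
\]
Since $\lambda$ is irrational, its coefficient vanishes. This is \eqref{goal}.
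\end{proof}

Now let $X$ be as in Theorem \ref{th2}, with $n$ even. By the theorem of Bredon \cite{Br} and Chang--Skjelbred \cite{CS}, every component of $X^G$ is a $k$-PD space of even formal dimension. Its odd degree cohomology carries a nonsingular skew form, so
\begin{equation}\label{even}
\dim H^*(X^G)\equiv\chi(X^G)\pmod4 ;
\end{equation}
compare \cite[Lemma 1]{AHP}. Theorem \ref{th3} can be written as
\[
\chi(X^G)=w_j(H^*(X))-2\big(w_j(A^\odd)+w_j(B^\ev)\big).
\]
It remains to see that the number in parentheses is even. Every block is self-dual, so the degrees $i$ and $n-i$ contribute equally. In degree $n/2$ apply Lemma \ref{l2}. If $n/2$ is odd, the form is skew, and the blocks of odd weight in $A^{n/2}$ have odd size. If $n/2$ is even, the form is symmetric, and the blocks of odd weight in $B^{n/2}$ have even size. In both cases they occur in pairs. This proves the first part of Theorem \ref{th2}.

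\section{Proof of the second part of Theorem \ref{th2}}

We first describe the lower half of the cochain complex in the stable category. Duality plays no role in this step.

\begin{prop}\label{p2}
Let $C$ be a bounded complex of lattices such that $H^*(\bar C)=A^*\oplus B^*$ is separated at $j$. Suppose that in the range $i\leq m$ the module $A^i$ is zero for even $i$ and $B^i$ is free for odd $i$. Then the morphism $(\tau_{\leq m}\bar C)[1]\to\bar C[1]$ is isomorphic in $\St$ to an inclusion of modules $M\subset U$ with
\[
\dim M=\sum_{i\leq m}w_j(H^i(\bar C)),\qquad x^{p-1}M=0,\qquad xM\subset x^2U .
\]
\end{prop}

\begin{proof}
{\em Step 1: construction of $M\subset U$.} Of the two vectors $a_\nu,b_\nu$, let $e_\nu$ be the one of odd degree and $f_\nu$ the one of even degree. Put $r_\nu=l_\nu$ if $i_\nu$ is odd, and $r_\nu=p-l_\nu$ if $i_\nu$ is even. By the remarks following Lemma \ref{l3},
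\begin{equation}\label{rel}
Df_\nu=x^{r_\nu}e_\nu-u_\nu-pv_\nu ,
\end{equation}
where $u_\nu\in P_{i_\nu-1}$ and $\bar v_\nu\equiv-\bar\delta f_\nu$ mod $\bar P_{i_\nu}$. In particular $\bar v_\nu\in\bar P_{i_\nu+1}$.

The module $\Omega'=P^\odd/DP^\ev$ is a lattice, because $D^2=xy$ and $\bar D$ is injective. Since $\bar D$ is triangular with injective diagonal part, the modules $U'_i=\bar P_i^\odd/\bar D\bar P_i^\ev$ form a filtration of $\bar\Omega'$. The quotient $U'_i/U'_{i-1}$ is the sum of blocks $V_{r_\nu}$ generated by the $e_\nu$ with $i_\nu=i$, where $V_0=0$.

In $\St$ we have $U'_i\cong(\tau_{\leq i}\bar C)[1]$, compatibly with inclusions. To see this, use the construction of Shamash and Eisenbud \cite{Sh,Ei}. Equip
\[
\bigoplus_{s\geq0}(\bar P_i/x^p\bar P_i)[2s]
\]
with the differential given by $\bar d$ on each summand and $\bar h$ from each summand to the preceding one. This is a free $k[G]$-resolution of $\tau_{\leq i}\bar C$. Indeed, the complex $P$ formed over $k[[x]]$ from $\tau_{\leq i}\bar C$ is a quasi-isomorphic subcomplex of $\bar P_i$ stable under $\bar h$, and filtering by $s$ shows that we may use it in place of $\bar P_i$. For a single module one then gets its periodic resolution by $\xi$ and $\eta$, and the case of a bounded complex follows by induction on its length. In very negative degrees the resolution is the periodic complex given by $\bar D$, whose cokernel in odd degrees is $U'_i$. This gives the asserted isomorphism.

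The $e_\nu$ with $r_\nu=p$ freely generate a $k[G]$-submodule of $\bar\Omega'$, as they do so in the associated graded module. Hence the quotient $\Omega$ of $\Omega'$ by the submodule they generate is again a lattice. Let $\Omega_i\subset\Omega$ and $U_i\subset U:=\bar\Omega$ be the images of $P_i^\odd$. The kernel of $U'_i\to U_i$ is freely generated by the $e_\nu$ with $r_\nu=p$ and $i_\nu\leq i$, so this map is an isomorphism in $\St$. From now on we discard the indices with $r_\nu=p$. Then
\[
U_i/U_{i-1}=\bigoplus_{i_\nu=i}V_{r_\nu}.
\]
For $i_\nu\leq m$, the hypothesis says that
\begin{equation}\label{bound}
r_\nu\leq j\quad(i_\nu\text{ odd}),\qquad r_\nu\leq p-1-j\quad(i_\nu\text{ even}).
\end{equation}
In particular $r_\nu\leq p-2$ in this range, and $M:=U_m$ has the stated dimension.

{\em Step 2: three observations.}
\begin{itemize}
\item[(a)] If $x^re=pv$ in $\Omega$ and $r\leq p$, then $\epsilon xe=-x^{p-r}v$.
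\item[(b)] If $v\in\Omega$ and $pv\in\Omega_i$, then $\bar v\in U_{i+1}$.
\item[(c)] If $i_\nu<m$, then $x^{p-2-r_\nu}\bar v_\nu\in U_{i_\nu}$.
\end{itemize}
For (a), note that $0=xye=p(x^{p-r}v+\epsilon xe)$ and that $\Omega$ is torsion free.

For (b), represent $pv$ by $u\in P_i^\odd$. After subtracting a combination of discarded vectors in $P_i$, we have $\bar u=\bar D\bar f$ with $f\in P_i^\ev$. Then $(u-Df)/p$ represents $v$, and its reduction lies in $\bar P_{i+1}$ by \eqref{rel}.

For (c), let $i_\mu=i_\nu+1$. By \eqref{bound}, either $r_\nu+r_\mu\leq p-2$, or $r_\nu+r_\mu=p-1$ and both bounds are attained. In the second case the coefficient $\bar\delta(f_\nu,e_\mu)$ is $\bar\delta(a_\nu,a_\mu)$ with $(l_\nu,l_\mu)=(j,j+1)$, or $\bar\delta(b_\nu,b_\mu)$ with $(l_\nu,l_\mu)=(j+1,j)$. It is divisible by $x$, by Lemma \ref{l3}. In both cases $x^{p-2-r_\nu}$ annihilates the component of $\bar v_\nu$ in the block $V_{r_\mu}$.

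{\em Step 3: induction.} Let $i\leq m$ and assume $xU_{i-1}=0$, which is true for very negative $i$. Put $W=U_i$ if $i<m$, and $W=U$ if $i=m$. We claim that
\begin{equation}\label{claim}
xU_i\subset x^2W .
\end{equation}

Let $U^\circ=\{u\in U_i: x^{p-3}u\in U_{i-1}\}$. For $u\in\Omega_{i-1}$ we can write $xu=pv$, and we first show that $\bar v\in U^\circ$. It suffices to take $u=e_\mu$. If $i_\mu\leq i-2$, then $\bar v\in U_{i-1}$ by (b). If $i_\mu=i-1$, then $r_\mu\leq1$, and \eqref{rel} gives
\[
p(v-x^{1-r_\mu}v_\mu)=x^{1-r_\mu}u_\mu\in\Omega_{i-2}.
\]
So $\bar v\equiv x^{1-r_\mu}\bar v_\mu$ mod $U_{i-1}$ by (b), and $\bar v\in U^\circ$ by (c).

Now let $i_\nu=i$ and write $xu_\nu=pv$, with $\bar v\in U^\circ$. Then $x^{r_\nu+1}e_\nu=p(v+xv_\nu)$ in $\Omega$, and (a) gives
\begin{equation}\label{xe}
\bar\epsilon x\bar e_\nu=-x^{p-1-r_\nu}\bar v-x^{p-r_\nu}\bar v_\nu .
\end{equation}
The last term lies in $x^2W$: by (c) if $i<m$, and because $r_\nu\leq p-2$ if $i=m$. Hence $x\bar e_\nu\in x^2W$ whenever $r_\nu\leq p-3$. The module $U^\circ$ is generated by $U_{i-1}$, by these $\bar e_\nu$, and by the $x\bar e_\nu$ with $i_\nu=i$ and $r_\nu=p-2$. Therefore $xU^\circ\subset x^2W$. Using \eqref{xe} again, we get $x\bar e_\nu\in x^2W$ for $r_\nu=p-2$ as well. This proves \eqref{claim}.

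For $i<m$, \eqref{claim} implies $xU_i=0$, since $x$ is nilpotent, and the induction continues. For $i=m$ it says that $xM\subset x^2U$. Finally, $x^{p-2}M\subset U_{m-1}$ by \eqref{bound}, so $x^{p-1}M=0$.
\end{proof}

Let $X$ be as in Theorem \ref{th2}, with $n=2m+1$, and choose $x_0\in X^G$. Put
\[
\tilde E=C^*(X,x_0;k),\qquad E=\tau_{\leq n-1}\tilde E,\qquad L=\tau_{\leq m}\tilde E,\qquad Z=\tau_{\geq n}\tilde E\simeq k[-n].
\]
By Lemma \ref{l1} and Proposition \ref{p2}, the morphism $L[1]\to\tilde E[1]$ is represented by an inclusion $M\subset U$ as above. By duality,
\begin{equation}\label{wt}
w_j(H^*(X))=2+2\dim M .
\end{equation}

The product $\frac12(u\cup v+(-1)^{|u||v|}v\cup u)$, followed by the projection to $Z$, is an equivariant, graded symmetric chain map $\langle\ ,\ \rangle\colon\tilde E\otimes\tilde E\to Z$. It is nonsingular on the cohomology of $E$. So the adjoint morphism $\tilde E\to E^\vee[-n]$ restricts to an isomorphism on $E$ in the derived category. Hence $E\subset\tilde E$ splits there, and $C^*(X;k)\cong k\oplus E\oplus k[-n]$. Lemma \ref{l1} gives
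\begin{equation}\label{fix}
\dim H^*(X^G)=2+\dim\hat H^1(G;E).
\end{equation}

The pairing vanishes on $L\otimes L$, since $2m<n$, and it induces an isomorphism $E/L\cong L^\vee[-n]$. As $n$ is odd, there is an isomorphism $\sigma\colon M^\vee\to(E/L)[q]$ in $\St$ with $q$ large and even. We regard $\sigma$ as an element of $H^q(G;M\otimes E/L)$. Let $\partial$ be the connecting homomorphism of $L\to E\to E/L$, and put
\[
\omega=\langle\partial\sigma,\sigma\rangle\in H^{2q+1}(G;M\otimes M\otimes Z)\cong\hat H^0(G;M\otimes M).
\]
Pairing with $\sigma$ defines an isomorphism $L[1]\cong M$ in $\St$. Under it, $\partial\circ\sigma$ corresponds up to sign to $\omega$, read as a morphism $M^\vee\to M$. We obtain an exact triangle
\begin{equation}\label{tri}
M^\vee\stackrel{\omega}{\longrightarrow}M\longrightarrow E[1]\longrightarrow M^\vee[1].
\end{equation}
The composite $M\to E[1]\to\tilde E[1]\cong U$ is the inclusion, preceded by an automorphism of $M$ in $\St$.

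The class $\omega$ is skew. To see this, lift a cocycle representing $\sigma$ to a cochain $\tilde\sigma$ with values in $M\otimes E$. Since $q$ is even, the coboundary of $\langle\tilde\sigma,\tilde\sigma\rangle$ represents $\langle\partial\sigma,\sigma\rangle+\langle\sigma,\partial\sigma\rangle$, so this sum is zero. By graded commutativity of cup products and graded symmetry of the pairing, the second term is the image of $\omega$ under the interchange of the two factors $M$. As $p$ is odd, we may thus represent $\omega$ by an invariant skew tensor. We use the same letter for the resulting map of modules $M^\vee\to M$, which has even rank.

Let $Q=\coker\omega$. The projection $M\to Q$ factors in $\St$ through $E[1]$ by \eqref{tri}, and hence through $U$, because $E\subset\tilde E$ splits. So it is the sum of two composites of module maps
\[
M\to M\subset U\to Q\qquad\text{and}\qquad M\to F\to Q,
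\]
with $F$ free. The first sends $xM$ into $x^2Q$, since $xM\subset x^2U$. So does the second, since $x^{p-1}M=0$ forces the image of $M$ to lie in $xF$. Therefore $xQ=x^2Q$, and $Q$ is a trivial module. By skewness, $\ker\omega\cong Q^\vee$ is trivial too.

Because $x^{p-1}M=0$, we have $\hat H^0(G;M)=M^G$ and $\hat H^1(G;M)=M/xM$, and likewise for $M^\vee$. These four spaces have the same dimension. The map induced by $\omega$ has kernel $\ker\omega$ on $\hat H^0$ and cokernel $Q$ on $\hat H^1$. The long exact sequence of \eqref{tri} now gives
\[
\dim\hat H^1(G;E)=2\dim Q\equiv2\dim M\pmod4 .
\]
Together with \eqref{wt} and \eqref{fix}, this completes the proof of Theorem \ref{th2}.

\section{Examples, applications and concluding remarks}

We begin with the examples needed for Theorem \ref{th4}. Let $K$ be a finite connected $G$-CW complex with a fixed point. Up to equivariant homotopy equivalence, $K$ is an invariant polyhedron in a real representation of $G$ of any sufficiently large dimension $n$. Let $X(K)$ be the double of an equivariant regular neighbourhood of $K$. It is a closed orientable PL $n$-manifold with a simplicial action, and it retracts equivariantly onto either half. Its fixed set is the double of a regular neighbourhood of $K^G$ in the fixed subspace. Lefschetz duality gives
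\[
H^i(X(K))\cong H^i(K)\oplus H^{n-i}(K)^\vee,\qquad \dim H^*(X(K)^G)=2\dim H^*(K^G),
\]
where the isomorphism is $k[G]$-linear.

Let $\Theta$ be the unreduced suspension of the set $G$, based at one of its two fixed points, and let $Y=S^1\wedge\Theta$ with trivial action on $S^1$. Then $Y^G=S^1$. The reduced homology of $Y$ is concentrated in degree $2$, where the projection $\pi\colon Y\to Y/Y^G$ induces the inclusion $V_{p-1}\cong xk[G]\subset k[G]$. Using the suspension coordinate, form the equivariant map $\varphi=g-\mathrm{id}\colon Y\to Y$. It induces $x$ on $H_2(Y)$ and has degree $0$ on $Y^G$. For $1\leq l\leq p-2$, let $K_l$ and $K'_l$ be the mapping cones of $\pi\varphi^l$ and $\varphi^l$. Their reduced cohomology is concentrated in degrees $2$ and $3$. The cofibre sequences give the following table, with fixed sets listed up to homotopy.
\[
\begin{array}{c|ccc}
 &H^2&H^3&\text{fixed set}\\ \hline
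Y&V_{p-1}&0&S^1\\
K_l&V_{l+1}&V_l&S^2\\
K'_l&V_l&V_l&S^1\vee S^2
\end{array}
\]

The cohomology of $X(K_j)$ has weight $w_j=2(1+(p-j-1)+j)=2p$, and its fixed set has total Betti number $4$. For large odd $n$ the conditions on $A^i$ and $B^i$ hold, since $V_j$ lies in degree $3$ and $V_{j+1}$ in degree $2$. This proves the first part of Theorem \ref{th4}.

For the second part, suppose that $\Sigma$ omits some $l$ with $2\leq l\leq p-1$. Then Theorem \ref{th2} applies with $j=l-1$ to every space in the class. For the converse, consider
\[
K=K_1\vee\dots\vee K_{p-2},\qquad K'=Y\vee S^3\vee\bigvee_{l=2}^{p-2}K'_l ,
\]
with trivial action on $S^3$. Both have
\[
H^2\cong V_2\oplus\dots\oplus V_{p-1},\qquad H^3\cong V_1\oplus\dots\oplus V_{p-2}.
\]
So $X(K)$ and $X(K')$, formed in the same dimension $n$, have isomorphic graded cohomology modules, with block sizes $1,\dots,p-1$. Their fixed sets have total Betti numbers $2(p-1)\equiv0$ and $2(2p-3)\equiv2$ mod $4$. This completes the proof of Theorem \ref{th4}.

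\medskip

Theorem \ref{th2} applies, for a suitable $j$, to every action in even formal dimension with $\dim H^*(X)<p(p-1)/2$, since the sizes $1,\dots,p-1$ cannot all occur in that case.

As an odd dimensional application, let $G$ act smoothly on a closed connected orientable $3$-manifold $X$, with fixed set consisting of $s\geq1$ circles. Suppose that $V_{p-1}$ does not occur in $H^1(X)$. Theorem \ref{th2} with $j=p-2$ gives
\[
s\equiv1+\#\{\text{nonfree blocks of odd size in }H^1(X)\}\pmod2 .
\]
For nice actions this is due to Sikora \cite{Si}. He also constructs actions with $H^1(X)\cong V_{p-1}$ and either $s=1$ or $s=2$, so the one excluded block cannot be admitted.

Finally, in even dimensions the information which the module $H^*(X)$ lacks is always supplied by $\beta$. Let $C$ be as in Lemma \ref{l1}, with no separatedness assumed, and consider its d\'ecalage $C'\subset C[1/p]$, defined by
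\[
C'^{\,i}=\{c\in p^iC^i: d_Cc\in p^{i+1}C^{i+1}\}.
\]
The natural map $p^ic\mapsto[\bar c]$ is a quasi-isomorphism from $\bar C'$ to the complex $(H^*(X),\beta)$ \cite[Proposition 6.12]{BMS}. In a resolution of $C'$ by finitely generated free modules, the cokernel in a very negative even degree is a lattice on which $g$ has trace $\Lambda(C')=\Lambda(C)$. Every lattice is a sum of copies of $\Z_p$, $\Z_p[\zeta_p]$ and $\Z_p[G]$ \cite{HR}. Hence $(H^*(X),\beta)$ is isomorphic in $\St$ to $V_1^a\oplus V_{p-1}^b$ for unique $a$ and $b$, and $\chi(X^G)=a-b$. By \eqref{even},
\[
\dim H^*(X^G)\equiv a-b\pmod4
\]
for every finite dimensional $G$-CW complex which is a $k$-PD space of even formal dimension.

\begin{thebibliography}{BMS}

\bibitem[AHP]{AHP} C.~Allday, B.~Hanke and V.~Puppe, {\em Poincar\'e duality in P.A.~Smith theory}, Proc. Amer. Math. Soc. {\bf 131} (2003), 3275--3283.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, {\em Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 128} (2018), 219--397.

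\bibitem[Br]{Br} G.~E.~Bredon, {\em Fixed point sets of actions on Poincar\'e duality spaces}, Topology {\bf 12} (1973), 159--175.

\bibitem[Bro]{Bro} K.~S.~Brown, {\em Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CS]{CS} T.~Chang and T.~Skjelbred, {\em Group actions on Poincar\'e duality spaces}, Bull. Amer. Math. Soc. {\bf 78} (1972), 1024--1026.

\bibitem[Ei]{Ei} D.~Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem[Ha]{Ha} B.~Hanke, {\em Inner products and $\Z/p$-actions on Poincar\'e duality spaces}, Forum Math. {\bf 15} (2003), 439--454.

\bibitem[HR]{HR} A.~Heller and I.~Reiner, {\em Representations of cyclic groups in rings of integers, I}, Ann. of Math. (2) {\bf 76} (1962), 73--92.

\bibitem[Ri]{Ri} J.~Rickard, {\em Derived categories and stable equivalence}, J. Pure Appl. Algebra {\bf 61} (1989), 303--317.

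\bibitem[Sh]{Sh} J.~Shamash, {\em The Poincar\'e series of a local ring}, J. Algebra {\bf 12} (1969), 453--470.

\bibitem[Si]{Si} A.~S.~Sikora, {\em Torus and $\Z/p$ actions on manifolds}, Topology {\bf 43} (2004), 725--748; arXiv:math/0205013.

\end{thebibliography}

\end{document}
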